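\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[2]{\medskip\noindent{\sc Step~#1} ({\em #2}).}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Randomized Urn Models with a Prescribed Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

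\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem for homogeneous generalized Friedman urns in clinical trials with $d$ treatments and binary responses. The urn has finitely many colors, each attached to a treatment, and the balls added depend only on the color drawn and on the response of the current patient. A function of the success probabilities is the limiting allocation of such an urn if and only if it is analytic and algebraic. In particular the Neyman and square-root optimal allocations, usually reached by sequential estimation, are exact limits of classical urns. If the drawn ball is removed, each of these allocations can be reached with a Central Limit Theorem whose covariance is arbitrarily close to the Cram\'er--Rao bound, uniformly on a given compact set of parameters. The main tool is an inverse Perron--Frobenius theorem for matrices of polynomials with non-negative coefficients.
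\end{abstract}

\noindent{\em 2020 AMS classification:} 62L05, 60F05, 60J85; secondary: 15B48, 14P20, 62L20, 62P10.

\section{Introduction}

This paper determines which treatment allocations an urn with a fixed addition rule can produce, and how small its variance can be made. The limit theory of randomized urns deals with the direct problem: given the addition rule, find the limiting allocation and the fluctuations around it. This has been done by branching processes \cite{AK,Jan}, by martingales \cite{BH} and by Stochastic Approximation ($SA$) \cite{LP}. The designer of a trial faces the inverse problem. An optimality criterion provides the allocation, and an urn has to be found.

Consider $d\ge2$ treatments with unknown success probabilities $p=(p_1,\dots,p_d)\in U:=(0,1)^d$, and set $q_i=1-p_i$. The colors of the balls form a finite set $\cC$. Each color $c$ is attached to a treatment $i(c)$, and several colors may share a treatment. For the $n^{th}$ patient a ball is drawn uniformly. If its color is $c$, we set $X_n=e^c$, the patient receives treatment $i(c)$, and the response is observed. The composition of the urn and the allocation vector evolve according to
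\begin{equation}\label{dyn}
Y_n=Y_{n-1}+D_nX_n,\qquad N_n=N_{n-1}+e^{i(c)},\qquad N_0=0 .
\end{equation}
The urn is {\em homogeneous} if the law of $D_nX_n$ depends only on $c$ and on the response of this patient. Under a standard spectral assumption, $N_n/n$ converges to a vector $\rho(p)$, called the {\em target}.

The randomized play-the-winner rule \cite{WD} and Wei's multi-arm urn \cite{Wei} are homogeneous, with target $\rho_i\propto1/q_i$. Optimality criteria lead to other targets, notably the Neyman allocation and the allocation of Rosenberger et al.\ \cite{RSIHR}:
\begin{equation}\label{targets}
\rho_i\propto\sqrt{p_iq_i},\qquad\qquad\rho_i\propto\sqrt{p_i}.
\end{equation}
Classical urns are criticized on two grounds (see \cite{HR} and \cite[Section 1.1]{IMU}). Their limits are unrelated to such criteria. Their variability is also high compared with the Cram\'er--Rao bound of Hu, Rosenberger and Zhang \cite{HRZ},
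\begin{equation}\label{LB}
\Sigma_{LB}(p)=\sum_{i=1}^d\frac{p_iq_i}{\rho_i(p)}\,\partial_i\rho(p)\,\partial_i\rho(p)^t .
\end{equation}

The usual remedy gives up homogeneity and feeds the design with an estimator of $p$ computed from all past patients. This is done in the urn of Bai, Hu and Shen \cite{BHS}, whose Central Limit Theorem ($CLT$) is derived in \cite{LP}, and in the urns of \cite{SEU,IMU}, which reach any smooth target. Biased coins driven by such estimators attain \eqref{LB}, see \cite{HZH,Z26}. The drop-the-loser rule \cite{Iva} and its extensions in \cite{IMU} attain \eqref{LB} without estimation, but their targets are rational in $p$. To our knowledge the range of homogeneous urns has not been described.

We show that neither criticism is a consequence of homogeneity. The targets of homogeneous urns are exactly the {\em Nash maps}, that is, the maps which are analytic and algebraic on $U$ (Theorem~\ref{T1}). No condition is needed at the boundary of $U$, so that \eqref{targets} is covered. When the drawn ball is removed, every Nash target is reached on any given compact set with a covariance as close to \eqref{LB} as desired (Theorem~\ref{T2}). These are existence results. Our general construction uses a very large number of colors, although particular targets need very few.

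Both theorems rest on an inverse Perron--Frobenius theorem with parameters (Theorem~\ref{T3}). For matrices of integers, the possible Perron roots were described by Lind \cite{Lind}. For matrices of polynomials, the Perron root is the beta function of symbolic dynamics, and polynomial beta functions are studied in \cite{DA,TT}. Mossel and Peres \cite{MP} ask a similar question about automata fed with a coin of unknown bias; finite automata give rational functions. Our proof uses O'Cinneide's theorems on phase-type laws \cite{OC1,OC2} and the normalization argument of Artin and Mazur \cite{AM}.

\medskip
Section~\ref{S2} contains the assumptions, the two main theorems and an example. Section~\ref{S3} proves the inverse Perron--Frobenius theorem. In Section~\ref{S41} we turn the resulting matrix into an urn, and in Section~\ref{S42} we prove the $CLT$ and bound its covariance. The results quoted from the literature are stated in the Appendix.

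\medskip
\noindent{\sc Notations.} Vectors are columns, $|\cdot|$ is the $\ell^1$-norm, $\one$ is a vector of ones and $(e^j)$ is the canonical basis. We write $\cS_m=\{u\in\R_+^m:|u|=1\}$, and $\cS_m^\circ$ for the set of its points with positive coordinates. An irreducible matrix with non-negative off-diagonal entries has a positive eigenvector, unique up to a factor: its {\em Perron vector}. The corresponding eigenvalue, its {\em Perron root}, is simple and has the largest real part. A {\em Nash function} is a real analytic $f$ on $U$ such that $P(p,f(p))=0$ for some non-zero real polynomial $P$. Equivalently, $f$ is analytic and semialgebraic \cite[Section 8.1]{BCR}.

\section{Attainable allocations and rate result}\label{S2}

We consider two updating schemes, and one assumption on the generating matrix.

\medskip
\noindent{\bf (A1)} The drawn ball is replaced and a random vector of $\N^{\cC}$ is added. Given the past, the color drawn and the response, its law is finitely supported and depends only on this color and this response.

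\medskip
\noindent{\bf (A$'$1)} The same holds, but the drawn ball is not replaced.

\medskip
Let $B(p)$ be the matrix whose column $c$ is the mean vector added when $c$ is drawn. This column is affine in $p_{i(c)}$. The {\em generating matrix} is $H=B$ under {\bf (A1)} and $H=B-I$ under {\bf (A$'$1)}. Its communicating classes do not depend on $p\in U$.

\medskip
\noindent{\bf (A2)$_p$} Every treatment is attached to some color. There is a class $\cC_0$ from which all colors can be reached, and $Y_0$ contains a ball of $\cC_0$. The Perron root $\gamma(p)$ of $H(p)$ on $\cC_0$ is positive and larger than those of the other classes.

\medskip
Then $\gamma(p)$ is a simple eigenvalue of $H(p)$, with a positive eigenvector $y(p)$ which we normalize by $|y|=1$. The urn {\em survives} if it always contains a ball of $\cC_0$. Survival is certain under {\bf (A1)} and has positive probability under {\bf (A$'$1)}. On survival $Y_n/n\to\gamma y$ $a.s.$ (Theorem~\ref{A1}). The law of large numbers for bounded martingale increments then gives
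\begin{equation}\label{direct}
\frac{N_n}n\xrightarrow[n\to+\infty]{a.s.}\rho(p):=\sum_{c\in\cC}y_c(p)\,e^{i(c)}\in\cS_d^\circ .
\end{equation}

\subsection{Characterization of the targets}

\begin{theo}\label{T1}
For a map $\rho:U\to\cS_d^\circ$ the following are equivalent.
\begin{enumerate}
\item[$(a)$] The coordinates of $\rho$ are Nash functions.
\item[$(b)$] $\rho$ is the target of an urn which satisfies {\bf (A1)}, and {\bf (A2)$_p$} for every $p\in U$.
\end{enumerate}
\end{theo}

\noindent{\bf Remarks.} $\bullet$ The theorem covers \eqref{targets} for every $d$, as well as the target of \cite{BHS}. It excludes transcendental targets such as $\rho_i\propto\exp(p_i)$, and targets which are only piecewise analytic.

\noindent$\bullet$ Suppose that the urn is {\em balanced}, $i.e.$ that all columns of $H$ have the same sum, as in \cite{BH,LP}. Then $\gamma$ is this sum, so $\rho$ is rational. It is therefore balance that rules out \eqref{targets} for a homogeneous urn.

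\medskip
\noindent{\bf Proof of $(b)\Rightarrow(a)$.} A simple eigenvalue and its normalized eigenvector depend analytically on the matrix. They are semialgebraic here, since $\gamma$ is the largest real eigenvalue. So \eqref{direct} is Nash. The converse is proved in Section~\ref{S41}.\hfill$\Box$

\medskip
\noindent{\sc Example: a four-color urn for the square-root allocation.} Let $d=2$, and attach two colors $a_i$, $b_i$ to treatment $i$. Let $j$ denote the other treatment. When $a_i$ is drawn, add one ball $a_j$ after a success and one ball $b_j$ after a failure. When $b_i$ is drawn, add nothing. Then $\gamma=\sqrt{p_1p_2}$, and
\[
\gamma y_{a_j}=p_iy_{a_i},\qquad\gamma(y_{a_j}+y_{b_j})=y_{a_i}.
\]
The first relation gives $y_{a_i}\propto\sqrt{p_j}$. By the second, if the urn starts with a ball $a_1$ or $a_2$,
\[
\frac{N^1_n}n\xrightarrow{a.s.}\frac{\sqrt{p_1}}{\sqrt{p_1}+\sqrt{p_2}} .
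\]
The other eigenvalues of $H$ are $-\gamma,0,0$. This urn is thus in the $\sqrt n$-Gaussian regime of \cite{Jan} for every $p$, unlike the randomized play-the-winner rule.

\subsection{Rate of convergence}

\begin{theo}\label{T2}
Let $\rho:U\to\cS_d^\circ$ be Nash, let $U_0\subset U$ be compact and let $\eta>0$. There is an urn satisfying {\bf (A$'$1)} such that, for every $p\in U_0$, {\bf (A2)$_p$} holds and, conditionally on survival,
\[
\frac{N_n}n\xrightarrow{a.s.}\rho(p),\qquad
\sqrt n\Big(\frac{N_n}n-\rho(p)\Big)\xrightarrow{\mathcal L}\mathcal N\big(0,\Sigma(p)\big)
\quad\text{with}\quad\Sigma(p)\le\Sigma_{LB}(p)+\eta I_d
\]
in the sense of quadratic forms.
\end{theo}

\noindent{\bf Remark.} The urn that we construct becomes empty when it does not survive. If it is then refilled with $Y_0$, there are $a.s.$ finitely many refills, and the conclusions hold without conditioning.

\section{An inverse Perron--Frobenius theorem}\label{S3}

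Let $\cP$ be the set of non-negative linear combinations of the monomials $\prod_ip_i^{k_i}q_i^{l_i}$, and let $\cP^*=\cP\setminus\{0\}$. A square matrix is {\em full} if all its entries are in $\cP^*$. A {\em partition matrix} has entries $0$ or $1$, with exactly one $1$ in each column.

\begin{theo}\label{T3}
For every Nash map $\rho:U\to\cS_d^\circ$ there are a full $m\times m$ matrix $M$ and a $d\times m$ partition matrix $W$ such that $\rho=Wv$ on $U$, where $v(p)\in\cS_m$ is the Perron vector of $M(p)$.
\end{theo}

The difficulty is that a positive polynomial need not be a ratio of elements of $\cP^*$; an example is $(p_1-p_2)^2+p_3^2$. Arbitrary polynomials are harmless on the diagonal of a matrix, since a multiple of $I$ can be added. In Section~\ref{S31} we move sums of squares from the off-diagonal entries to the diagonal of a larger matrix. This gives radicals and certain simple roots (Section~\ref{S32}), and these two operations generate all Nash functions (Section~\ref{S33}).

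\subsection{Moving the parameters to the diagonal}\label{S31}

In this subsection $a\in\R^n$, $n\ge1$, is a free variable. A polynomial $c_0+\sum_{l=1}^nc_la_l^2$ is {\em elliptic} if $c_0,\dots,c_n>0$. Fix affinely independent points $\theta_0,\dots,\theta_n$ of $\R^n$. For $x\in\R$ set $x_j=x-\theta_j\cdot a$. Then $\mathbf x=(x_0,\dots,x_n)$ is a system of linear coordinates for $(x,a)$, and we work on the domain where all $x_j>0$.

\begin{prop}\label{Pdiag}
Let $R(a)$ be a square matrix in which each row consists either of positive constants or of elliptic polynomials. Let $\mu(a)$ be its Perron root. For every large integer $N$ there are $\delta>0$, a constant matrix $\Lambda\ge0$ and an irreducible matrix $S(a)$ with the following properties.
\begin{enumerate}
\item[$(a)$] The off-diagonal entries of $S$ are non-negative constants, and its diagonal is affine in $a$.
\item[$(b)$] For every $a$, if $x$ and $z$ are the Perron root and vector of $S(a)$, then $\Lambda z$ is a Perron vector of $R(a)$, all $x_j$ are positive, and $\prod_jx_j^N=\delta^2\mu(a)$.
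\end{enumerate}
\end{prop}

A {\em resolvent} is a function $1/(x+c-\theta\cdot a)$, with $c\ge0$ and $\theta$ in the convex hull of the $\theta_j$. Let $\cK$ be the set of non-negative linear combinations of non-empty products of resolvents. Set $\pi_1=\prod_j(x_j+1)$ and $\pi_2=\prod_j(x_j+2)$.

\begin{lem}\label{Lker}
Let $Q$ be elliptic. If $N$ is large enough and $\nu\in\{N-1,N\}^{n+1}$, then
\[
Q(a)\,\mathbf x^{-\nu}+K/\pi_2\in\cK\qquad\text{for all large }K .
\]
\end{lem}

\noindent{\bf Proof.} We use the Laplace transform $\int e^{-\mathbf x\cdot u}h(u)\,du$ on $\R_+^{n+1}$, and write $t=\sum_ju_j$. The transform of $e^{-2t}$ is $1/\pi_2$.

\step1{Functions with transform in $\cK$} Call $h$ {\em elementary} if it is $a.e.$ a non-negative combination of terms of the following form: the indicator of a polyhedral cone in $\R_+^{n+1}$, times a product of linear forms which are non-negative on this cone. The transform $\Phi$ of such an $h$ is in $\cK$. Indeed we may triangulate the cones. On a simplicial cone, $h$ is a polynomial with non-negative coefficients in the coordinates along the generators $w$, and each $1/(w\cdot\mathbf x)$ is a positive multiple of a resolvent.

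Now let $\varphi(t)$ be a linear combination of functions $t^ke^{-ct}$, $c\ge0$, which is positive on $[0,\infty)$. We claim that $\varphi(t)h(u)$ also has its transform in $\cK$. Apply Theorem~\ref{A3} to $\varphi(t)e^{-t}$. All the rates that occur are at least $1$, because $\varphi$ grows at most polynomially. So $\varphi$ is a positive combination of convolutions $e^{-c_0t}*\dots*e^{-c_kt}$ with $c_l\ge0$. Such a convolution is $(-1)^k$ times the divided difference of $c\mapsto e^{-ct}$ at $c_0,\dots,c_k$. Multiplying $h$ by it thus replaces $\Phi$ by the same signed divided difference of $c\mapsto\Phi(x+c,a)$. For a resolvent $1/(x+s)$ the result is $\prod_l1/(x+s+c_l)$. The claim follows from the Leibniz rule for divided differences.

\step2{The kernel of $Q\mathbf x^{-\nu}$} Write $a_l=\alpha_l\cdot\mathbf x$. The forms $\alpha_l$ vanish simultaneously only on $\R\one$. Put $m_j=\nu_j-1$ and $w_j=m_j/u_j$, and assume $N\ge4$. By integration by parts, $Q\mathbf x^{-\nu}$ is a positive multiple of the transform of
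\[
h(u)=u^m\big(c_0+F(u)\big),\qquad
F(u)=\sum_{l=1}^nc_l\Big((\alpha_l\cdot w)^2-\sum_j\frac{\alpha_{lj}^2w_j^2}{m_j}\Big).
\]
Consider the cone on which $u_0$ is the smallest coordinate; the other $n$ cones are treated in the same way. There $u_0^2F=P(z)$, where $P$ is a polynomial of degree two in $z=(u_0/u_j)_{j\ge1}\in[0,1]^n$. If $\min_jz_j\le1/4$, the largest coordinate of $u_0w=(m_0,m_1z_1,\dots,m_nz_n)$ is at least twice the smallest. Then $\sum_lc_l(\alpha_l\cdot u_0w)^2\ge c|u_0w|^2$, with $c>0$ independent of $N$. Hence, for $N$ large, $P>0$ on the compact set $\{z\in[0,1]^n:\min_jz_j\le1/4\}$. Fix such an $N$, then $C$ such that $P+C>0$ on $[1/4,1]^n$.

Cut both sets into small boxes. On each box the Bernstein coefficients, of degree two in each variable, of $P$ or $P+C$ respectively are positive, since they are close to its values. A Bernstein basis polynomial of a box, multiplied by $u^m/u_0^2$, is a product of linear forms which are non-negative on the cone over this box. Moreover, on the central cone $\{u_0\le u_j\le4u_0\ \forall j\}$ we have $u_0\ge t/(4n+4)$. So $c_0u_0^2-c't^2$ is a product of two non-negative forms there, with $c'=c_0/(4n+4)^2$. Therefore
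\[
h=h_0+f(u)\,(c't^2-C),
\]
where $h_0$ is elementary, and $f$ equals $u^m/\min_ju_j^2$ on the central cones and $0$ elsewhere.

\step3{Conclusion} Let $k=|m|-2$. Both $f$ and $t^k-f$ are elementary, the latter by the multinomial formula. Choose $K_1$, then $K$, so large that $\varphi_1=c't^2-C+K_1e^{-3t}$ and $\varphi_2=Ke^{-2t}-K_1t^ke^{-3t}$ are positive on $[0,\infty)$. Then
\[
h+Ke^{-2t}=h_0+f\varphi_1+K_1(t^k-f)e^{-3t}+\varphi_2 ,
\]
and Step 1 applies to each term.\hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition~\ref{Pdiag}.} Let $E$ be the matrix with entries $1$ in the elliptic rows of $R$ and $0$ in the other rows. Set $\sigma=\prod_jx_j^{-N}$ and define $T(x,a)$ by
\begin{equation}\label{factor}
I-T=\Big(I-\frac\delta{\pi_1}E\Big)\big(I-\delta^2\sigma R\big).
\end{equation}
We claim that all entries of $T$ are in $\cK\setminus\{0\}$ for $\delta$ small. In a constant row, $T_{ij}=\delta^2\sigma R_{ij}$. In an elliptic row, with $\bar R_j=\sum_lR_{lj}$ and any $K$,
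\[
T_{ij}=\frac{\delta^2}{\pi_1}\Big[\sigma\big(R_{ij}\pi_1-\delta\bar R_j\big)+\frac K{\pi_2}\Big]+\delta\,\frac{\pi_2-\delta K}{\pi_1\pi_2}.
\]
Fix $\delta_0>0$ such that all these $R_{ij}-\delta_0\bar R_j$ are elliptic. Expand $\pi_1$ into monomials, and apply Lemma~\ref{Lker} to $R_{ij}$ and to $R_{ij}-\delta_0\bar R_j$. For $N$ large and then $K$ large, the bracket is in $\cK$ at $\delta=0$ and at $\delta=\delta_0$, hence for all $\delta\in[0,\delta_0]$. Next, $\pi_2$ is the sum of all products of distinct factors $x_j+1$, including the empty product. So the last term is in $\cK\setminus\{0\}$ when $\delta K<1$. This proves the claim.

Write each $T_{ij}$ as a sum of terms $c\prod_{l=1}^r(x+s_l(a))^{-1}$, with $c>0$ and resolvent factors. For each term introduce unknowns $z_1,\dots,z_r$ and equations
\[
(x+s_1)z_1=c\,w_j,\qquad(x+s_l)z_l=z_{l-1}\quad(2\le l\le r).
\]
Here $w_i$ denotes the sum of the last unknowns $z_r$ of all the terms of row $i$; write $w=\Lambda z$. The system reads $xz=S(a)z$, with $S$ as in $(a)$. The matrix $S$ is irreducible because no $T_{ij}$ is zero.

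Given $a$, let $x>\max_j\theta_j\cdot a$ be the solution of $\prod_jx_j^N=\delta^2\mu(a)$, and let $w$ be a Perron vector of $R(a)$. Define $z>0$ from $w$ by the equations above. Then $\Lambda z=Tw$, and $Tw=w$ by \eqref{factor}. Hence $z$ is a positive eigenvector of $S(a)$ with eigenvalue $x$, which proves $(b)$.\hfill$\Box$

\subsection{Radicals and simple roots}\label{S32}

We return to functions on $U$. Let $\omega=\prod_ip_iq_i$. From now on $\eps$ always denotes a function $c\,\omega^k$ with $c>0$ and $k\in\N$. ``For $\eps$ small'' means for $c\le c_0$ and $k\ge k_0$.

\begin{lem}\label{Leps}
$(a)$ If $P\in\cP^*$ and $Q\in\R[p,1/\omega]$, then $P+\eps Q\in\cP^*$ for $\eps$ small.

\noindent$(b)$ If $f$ is positive, continuous and semialgebraic on $U$, then $\eps<f<1/\eps$ for $\eps$ small.
\end{lem}

\noindent{\bf Proof.} $(a)$ For every monomial $m$ we have $1\pm m\in\cP$, as seen by expanding $\prod_i(p_i+q_i)^N=1$. Let $P$ contain the term $c_*m_*$, with $c_*>0$. For $k$ large, $\omega^kQ=m_*\sum_jc_jm_j$, with monomials $m_j$ and with $C=\sum_j|c_j|$ independent of $k$. Then
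\[
c_*+c\sum_jc_jm_j=(c_*-cC)+c\sum_j|c_j|(1\pm m_j)\in\cP^*\qquad\text{if }cC<c_* .
\]
$(b)$ Apply Theorem~\ref{A4}$(a)$ to $f$ and $1/f$ on the closed set $\{(p,1/\omega(p)):p\in U\}$.\hfill$\Box$

\medskip
If $G$ is irreducible with entries in $\cP$, a power of $I+G$ is full and has the same Perron vector. We introduce two classes of Nash functions. In both definitions $g$ ranges over the Perron vectors of full matrices.
\begin{itemize}
\item $\cA$ is the set of functions $a$ such that $Ag=ag$ for some $g$ and some matrix $A$ over $\R[p,1/\omega]$.
\item $\cG$ is the set of ratios $\ell g/\ell'g$, where $\ell,\ell'$ are non-zero rows of non-negative constants.
\end{itemize}
The Kronecker product $G_1\otimes G_2$ of full matrices is full, with Perron vector $g_1\otimes g_2$. So finitely many elements of $\cA$ can be given the same $g$, the set $\cA$ is a ring, and $\cG$ is a multiplicative group. The ring $\cA$ contains $\R[p,1/\omega]$. It contains $\sqrt{p_i}$, the Perron root of $\left(\begin{smallmatrix}0&p_i\\1&0\end{smallmatrix}\right)$, and likewise $\sqrt{q_i}$. Let $\cA_1$ be the set of functions $1+\sum_la_l^2$ with $a_l\in\cA$. It is closed under products.

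\begin{lem}\label{Lsub}
Let $R$ and $\mu$ be as in Proposition~\ref{Pdiag}, and let $a\in\cA^n$. Then $\mu(a)^{1/k}\in\cA$ for every $k\ge1$, and the ratios of the coordinates of the Perron vector of $R(a)$ are in $\cG$. In particular, if $r\in\cA_1$, then $r^{1/k}\in\cA$ and $r\in\cG$.
\end{lem}

\noindent{\bf Proof.} Let $G$ be full with Perron vector $g$, and let $A_lg=a_lg$. Apply Proposition~\ref{Pdiag} with $N$ a multiple of $k$. Write $S(a)=S_0+\sum_la_lS_l$, where $S_1,\dots,S_n$ are diagonal. The matrix $\mathbf S=S_0\otimes I+\sum_lS_l\otimes A_l$ satisfies $\mathbf S(z\otimes g)=x\,(z\otimes g)$.

By Lemma~\ref{Leps}$(a)$, the diagonal blocks of $I\otimes G+\eps\mathbf S$ are full for $\eps$ small. Its other blocks are $\eps(S_0)_{ij}I$. This matrix is therefore irreducible, with entries in $\cP$ and Perron vector $z\otimes g$. Hence $x\in\cA$ and $\mu(a)^{1/k}=\delta^{-2/k}\prod_jx_j^{N/k}\in\cA$. Also the ratios $(\Lambda z)_i/(\Lambda z)_j$ are in $\cG$. For the last assertion take $R=(r)$, then $R=\left(\begin{smallmatrix}r&r\\1&1\end{smallmatrix}\right)$.\hfill$\Box$

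\medskip
To iterate Lemma~\ref{Lsub} we must express positive functions by sums of squares. Consider a ring $\cR=\R[f_1,\dots,f_r]\subset\cA$ whose generators include $p_1,\dots,p_d$ and $1/\omega$. We call it {\em good} if the set $f(U)\subset\R^r$ is defined by finitely many polynomial equations and inequalities $P\ge0$, where each $P(f)$ is a square in $\cA$. The ring $\R[p,1/\omega]$ is good, with the inequalities $p_i\ge0$ and $q_i\ge0$. The ring generated by two good rings is good. By Theorem~\ref{A4}$(c)$,
\begin{equation}\label{sos}
\text{each positive element of a good ring $\cR$ is a ratio of two elements of $\cR\cap\cA_1$.}
\end{equation}
Let $\cT$ be the ring of quotients $s/r$, where $s,r$ lie in a good ring and $r>0$ on $U$. By \eqref{sos} and Lemma~\ref{Lsub},
\begin{equation}\label{TG}
\text{each positive element of $\cT$ belongs to $\cG$.}
\end{equation}

For $c\in\R^n$ let $P_c(Z)=Z^n-Z^{n-1}+\sum_{k<n}c_kZ^k$. When $c$ is small, $P_c$ has a simple real root $\vartheta(c)$ near $1$, which is analytic in $c$, and its other roots are near $0$.

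\begin{lem}\label{Lroots}
$(a)$ If $f\in\cT$ is positive, then $f^{1/k}\in\cT$.

\noindent$(b)$ For each $n$ there is $\delta_n>0$ such that $\vartheta(c)\in\cT$ whenever $c\in\cT^n$ and $\max_k|c_k|<\delta_n$ on $U$.
\end{lem}

\noindent{\bf Proof.} $(a)$ By \eqref{sos} we may assume that $f\in\cR\cap\cA_1$, with $\cR$ good. The function $s=f^{1/k}$ is determined by $s^k=f$ and $s\ge0$, and it is a square in $\cA$ by Lemma~\ref{Lsub}. So $\cR[s]$ is good.

$(b)$ The case $n=1$ is trivial. For $n\ge2$, the companion matrix of $P_0$ is similar to a matrix with positive entries: add to $\one\one^t/n$ a small nilpotent matrix which kills $\one$ and acts on $\one^\perp$ as a single Jordan block. In the same basis the companion matrix of $P_c$ is a matrix $C(c)$, affine in $c$. Fix $\kappa>0$ such that $C(0)-\kappa I$ has positive entries. Choose $\delta=\delta_n$ so small that
\begin{itemize}
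\item for $\max_k|c_k|\le\delta$, the roots of $P_c$ other than $\vartheta(c)$ have modulus less than $\kappa$;
\item each entry of $C(c)-\kappa I$ is a combination of the $2n$ functions $\delta\pm c_k$ with positive constant coefficients.
\end{itemize}
The second condition can be met because
\[
\alpha+\sum_k\beta_kc_k=\sum_{k,\pm}\Big(\frac\alpha{2n\delta}\pm\frac{\beta_k}2\Big)(\delta\pm c_k).
\]
Let $\cR$ be a good ring containing numerators and positive denominators of the $c_k$. By \eqref{sos} there is $r\in\cR\cap\cA_1$ such that all $r(\delta\pm c_k)$ are in $\cA_1$. The entries of $r(C(c)-\kappa I)$ are then elliptic polynomials in one finite family of elements of $\cA$. By Lemma~\ref{Lsub}, its Perron root $\mu=r(\vartheta(c)-\kappa)$ is a square in $\cA$. This root is determined by $P_c(\kappa+\mu/r)=0$ and $\mu\ge0$. So $\cR[\mu]$ is good, and $\vartheta(c)\in\cT$.\hfill$\Box$

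\subsection{From simple roots to all Nash functions}\label{S33}

\begin{lem}\label{Lsel}
Let $\Omega\subset U\times\R^m$ be open and semialgebraic, with non-empty convex fibers over $U$. There is $t\in\cT^m$ whose graph lies in $\Omega$.
\end{lem}

\noindent{\bf Proof.} Let $\overline\cT$ be the set of continuous semialgebraic functions $f$ on $U$ such that, for every $\eps$, some $f'\in\cT$ satisfies $|f-f'|\le\eps$. By Lemmas~\ref{Leps}$(b)$ and~\ref{Lroots}, $\overline\cT$ is a ring with the following closure properties. It contains $1/f$ if $f>0$. It contains $|f|^{1/k}$, which is approximated by $(f'^2+\eps^2)^{1/(2k)}$, and hence maxima and minima. It contains $\vartheta(c)$ if $\max_k|c_k|\le\delta_n/2$.

\step1{A real closed field} Let $\alpha$ be an ultrafilter of semialgebraic subsets of $U$. The functions $f\in\overline\cT$ such that $\{|f|\le\eps\}\in\alpha$ for every $\eps$ form an ideal. Let $\Bbbk$ be the quotient ring. If $\{|f|>\eps\}\in\alpha$, then $f/\max(f^2,\eps^2)$ is an inverse of $f$ in $\Bbbk$. So $\Bbbk$ is a field containing $\R$. We order it by declaring $f$ positive when $\{f>\eps\}\in\alpha$ for some $\eps$.

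Positive elements of $\Bbbk$ have roots of all orders. If $c_0,\dots,c_{n-1}$ are infinitesimal in $\Bbbk$, we may truncate their representatives to $[-\delta_n/2,\delta_n/2]$. Thus $P_c$ has a root in $\Bbbk$ infinitely close to $1$. By Theorem~\ref{A5}, $\Bbbk$ is real closed.

\step2{Local sections} For $t\in\overline\cT^m$, the set $V_t=\{p:(p,t(p))\in\Omega\}$ is open and semialgebraic. By Theorem~\ref{A4}$(b)$, $\Omega$ is a finite union of sets defined by strict polynomial inequalities. The class $\bar p\in\Bbbk^d$ of $p$ satisfies $0<\bar p_i<1$. By Theorem~\ref{A4}$(d)$, there is $\bar t\in\Bbbk^m$ such that $(\bar p,\bar t)$ satisfies one of these systems of inequalities. Any representative $t$ of $\bar t$ has $V_t\in\alpha$.

\step3{Gluing} Every ultrafilter contains some $V_t$, so finitely many of them, $V_{t_1},\dots,V_{t_r}$, cover $U$. By Theorem~\ref{A4}$(b)$ there is $h_j\ge0$, a sum of products of positive parts of polynomials, which is positive exactly on $V_{t_j}$. Then $t=\sum_jh_jt_j/\sum_jh_j$ is in $\overline\cT^m$, and its graph lies in $\Omega$ by convexity. The distance from $(p,t(p))$ to the complement of $\Omega$ exceeds some $\eps$. So $t$ may be replaced by an element of $\cT^m$.\hfill$\Box$

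\begin{prop}\label{PNash}
Every Nash function $f$ on $U$ belongs to $\cT$.
\end{prop}

\noindent{\bf Proof.} The field $\R(p)(f)$ of meromorphic functions has finite degree $n$ over $\R(p)$. Let $\cB$ be the integral closure of $\R[p]$ in this field. It is a finite $\R[p]$-module, with generators $b=(b_1,\dots,b_m)$. Its elements are analytic on $U$, since rings of analytic germs are integrally closed.

\step1{Local structure, after \cite{AM}} Fix $p^0\in U$. Let $\mathfrak m$ be the ideal of the elements of $\cB$ vanishing at $p^0$, and let $\mathcal O=\R[[p-p^0]]$. Taylor expansion maps the completion $\widehat\cB_{\mathfrak m}$ onto $\mathcal O$. Both rings have dimension $d$, and the first is a domain by Theorem~\ref{A6}. So this map is an isomorphism.

Write $f=s/s'$ with $s,s'\in\cB$. Then $s\in s'\widehat\cB_{\mathfrak m}\cap\cB_{\mathfrak m}=s'\cB_{\mathfrak m}$, so $f\in\cB_{\mathfrak m}$. Thus the ideal $\{s\in\cB:sf\in\cB\}$ has no zero in $U$, and the sum of the squares of its generators is positive. It therefore suffices to prove that $\cB\subset\cT$.

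\step2{An open set with convex fibers} For $t\in\R^m$, let $\chi(p,t,Z)$ be the characteristic polynomial of $t\cdot b$ over $\R(p)$. It is monic of degree $n$ in $Z$ and polynomial in $(p,t)$. It factors as $(Z-t\cdot b(p))\,\chi_1(p,t,Z)$. For $\eta>0$ set
\[
\Omega=\big\{(p,t):\ |t\cdot b(p)-1|<\eta,\ \text{all roots of }\chi_1(p,t,\cdot)\text{ have modulus}<\eta\big\}.
\]
This set is open and semialgebraic. In a Galois closure, $\chi$ is the product of the conjugates of $Z-t\cdot b$. Reducing modulo a maximal ideal above $p^0$ gives $\chi_1(p^0,t,Z)=\prod_{k=2}^n(Z-t\cdot\beta_k)$, with $\beta_k\in\mathbb C^m$. So the fiber of $\Omega$ over $p^0$ is convex.

This fiber is not empty. By Step 1, $\cB\otimes_{\R[p]}\mathcal O=\mathcal O\times\cB'$, where $\cB'$ is the product of the completions at the other maximal ideals above $p^0$. Choose $s\in\cB$ in all these other ideals, with $s(p^0)=1$. The component of $s$ in $\cB'$ is nilpotent modulo $p-p^0$. So the characteristic polynomial of $s$ equals $(Z-1)Z^{n-1}$ at $p^0$. If $s=\sum_jt_j(p)b_j$, then $(p^0,t(p^0))\in\Omega$.

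\step3{Conclusion} Take $\eta$ so small that, on $\Omega$, $\chi=P_c$ with $\max_k|c_k|<\delta_n$ and $t\cdot b=\vartheta(c)$. Let $t\in\cT^m$ be given by Lemma~\ref{Lsel}. The coefficients of $\chi(p,t(p),\cdot)$ are in $\cT$, so $t\cdot b\in\cT$ by Lemma~\ref{Lroots}$(b)$. For $\eps$ small, the graph of $t+\eps e^j$ also lies in $\Omega$. Hence $t\cdot b+\eps b_j\in\cT$, and $b_j\in\cT$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{T3}.} By Proposition~\ref{PNash} and \eqref{TG}, each $\rho_i$ is a ratio $\ell_ig_i/\ell'_ig_i$. Let $G$ be the Kronecker product of the corresponding full matrices, with Perron root $\mu$ and Perron vector $g=\bigotimes_ig_i$. Then $\rho$ is proportional to $\Lambda g$, where row $i$ of $\Lambda$ is $\ell'_1\otimes\dots\otimes\ell_i\otimes\dots\otimes\ell'_d$.

All entries of $F=\Lambda G$ are in $\cP^*$. Let $P$ be their product, and set
\[
M_{(i,j),(k,l)}=F_{ij}\,G_{jl}\,\frac P{F_{kl}},\qquad v_{(i,j)}=F_{ij}\,g_j .
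\]
The matrix $M$ is full and $Mv=dP\mu\,v$. Moreover $\sum_jv_{(i,j)}=\mu(\Lambda g)_i$. It remains to normalize $v$ and to let $W$ be summation over $j$.\hfill$\Box$

\medskip
\noindent{\bf Remark.} Write a Nash function as $f=s/r$, with $Ag=sg$ and $A'g=rg$. For $\eps$ small the matrices $G$, $G+\eps A$ and $G+\eps A'$ are full. Their spectral radii $\mu_0,\mu_1,\mu_2$ satisfy $f=(\mu_1-\mu_0)/(\mu_2-\mu_0)$. So the spectral radii of full matrices generate the field of fractions of the Nash functions on $U$.

\section{Application to multi-arm clinical trials}

\subsection{The block urn}\label{S41}

The entries of $M$ have high degree, whereas a draw reveals only one response. We therefore let a chain of successive balls carry out a block of treatments and record the responses in their colors. The next blocks are created at the end of the chain. Each block must test every treatment, and this distorts the allocation. We cancel the distortion exactly by means of sterile balls, like the $b_i$ in the example of Section~\ref{S2}.

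Let $M,W,v$ be given by Theorem~\ref{T3}, and let $\mu$ be the Perron root of $M$. By Lemma~\ref{Leps}$(a)$ we can fix $\eps$ such that $F_0=WM-\eps\one_d\one_m^tM$ has entries in $\cP$. Given $h\in\cP^*$ and integers $b,L\ge1$, set
\[
A=h\eps M,\qquad\lambda=h\eps\mu,\qquad F=LhF_0+\sqrt b\,WA,\qquad\ell=dL+b .
\]
Fix expansions of the entries of $A$ and $hF_0$ into monomials with non-negative coefficients. We require $L$ to be at least their degree. Suppose that treatment $i$ is given to $n_i\ge L$ patients, with $s_i$ successes. Replace each monomial $\prod_ip_i^{k_i}q_i^{l_i}$ by
\[
\prod_i\frac{(s_i)_{k_i}(n_i-s_i)_{l_i}}{(n_i)_{k_i+l_i}}\in[0,1],\qquad(s)_k=s(s-1)\cdots(s-k+1).
\]
This gives the classical unbiased estimators $\widehat A$ and $\widehat F$, with non-negative entries. With $\widehat p_i=s_i/n_i$ we have $\widehat A=A(\widehat p)+O(1/\min_in_i)$.

A {\em label} is a point $\xi\in\cS_m$ such that $b\xi\in\N^m$. A {\em rounding} of $x\ge0$ is a random variable with values in $\{\lfloor x\rfloor,\lceil x\rceil\}$ and mean $x$. A rounding of $\zeta\in\cS_m$ is a random label with mean $\zeta$ whose coordinates are within $1/b$ of those of $\zeta$. A {\em schedule} is a word of length $\ell$ in $\{1,\dots,d\}$. The urn has two kinds of colors.

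\medskip
\noindent$\rhd$ {\em Active colors.} Such a color consists of a label $\xi$, a schedule in which treatment $i$ occurs $n_i=L+b(W\xi)_i$ times, and a list of $k<\ell$ responses. It is attached to the $(k+1)^{th}$ treatment of the schedule. If it is drawn and $k+1<\ell$, we add one ball, obtained by appending the new response to the list. If $k+1=\ell$, we compute $\widehat A$ and $\widehat F$ from the $\ell$ responses and add the following {\em children}, all with $k=0$. The random choices are independent.
\begin{itemize}
\item The number $\nu$ of active children is a rounding of $|\widehat A\xi|$. Their labels are roundings of $\zeta=\widehat A\xi/|\widehat A\xi|$, and their schedules are in uniformly random order.
\item The number of passive children is a rounding of $|\widehat F\xi|/\ell$. The letters of their schedules are i.i.d.\ with law $\zeta^\circ=\widehat F\xi/|\widehat F\xi|$.
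\end{itemize}

\noindent$\rhd$ {\em Passive colors.} Such a color consists of a schedule and an integer $k<\ell$, and is attached to the $(k+1)^{th}$ treatment. If it is drawn and $k+1<\ell$, we add one ball with $k$ increased by one. Otherwise we add nothing.

\medskip
Every label has active children with positive probability, since $A$ has positive entries. Choose a closed communicating class of labels. We start from an active ball with $k=0$ and a label in this class, and keep only the colors that can be reached. The colors which can lead to an active child then form one class $\cC_0$. The other colors carry no cycle, so they contribute only the eigenvalue $0$ to $B$.

\begin{prop}\label{Pblock}
For every $p\in U$, the Perron root of $B(p)$ on $\cC_0$ is $\beta=\lambda^{1/\ell}$, and the corresponding normalized eigenvector $y$ of $B(p)$ satisfies $\sum_cy_ce^{i(c)}=\rho(p)$.
\end{prop}

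\noindent{\bf Proof.} Let $\beta>0$ be this Perron root. Let $w_0$ be the $y$-mass of the active colors with $k=0$, and let $\pi$ be the law of their labels. Denote by $\bE$ the expectation for one block whose label $\xi$ has law $\pi$ and whose schedule is in uniform order.

The equation $y=By/\beta$ shows that an active color with $k$ responses has mass $w_0\beta^{-k}$ times its probability in this block. At the end of the block it gives, for every function $f$,
\begin{equation}\label{eigen}
\beta^\ell\,\bE f(\xi)=\bE\sum_{\text{active children}}f(\xi'),
\end{equation}
where $\xi'$ is the label of the child. With $f(\xi)=\xi$ this reads $\beta^\ell\,\bE\xi=A\,\bE\xi$. Hence $\bE\xi=v$ and $\beta^\ell=\lambda$.

The vector of the masses of the $d$ treatments among the active colors of rank $k$ is thus $w_0\beta^{-k}(L\one+b\rho)/\ell$. Among the passive colors of rank $k$ it is $w_0\beta^{-k}Fv/(\lambda\ell)$. Since $F_0v=\mu(\rho-\eps\one)$,
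\begin{equation}\label{exact}
L\one+b\rho+\frac{Fv}\lambda=\Big(b+\sqrt b+\frac L\eps\Big)\rho .
\end{equation}
Summing over $k$ gives the result.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{T1}, $(a)\Rightarrow(b)$.} Take $h=1$ and $b=1$, and run the block urn under {\bf (A1)}. Then $H=B$ and $\gamma=\beta>0$. So {\bf (A2)$_p$} holds on $U$, and the target is $\rho$.\hfill$\Box$

\subsection{Asymptotic normality and variance of the block urn}\label{S42}

\noindent{\bf Proof of Theorem~\ref{T2}.} We let the urn grow slowly and make the blocks long.

\step1{Choice of the parameters} Let $\bar M(\xi)=M\xi/|M\xi|$. The powers of $M/\mu$ converge uniformly on $U_0$ to a positive matrix of rank one. Replacing $M$ by a power, we may therefore assume that, for $p\in U_0$ and $\xi\in\cS_m$,
\begin{equation}\label{contr}
|\bar M(\xi)-v|\le|\xi-v|,\qquad\frac{|M\xi|}\mu\,|\bar M(\xi)-v|^4\le\frac1{16}|\xi-v|^4 .
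\end{equation}
Fix $\eps$ as in Section~\ref{S41}, and let $\delta>0$ be small. By Bernstein approximation, choose $h\in\cP^*$ such that $1<\lambda<1+\delta$ on $U_0$. Take $b$ large and $L=\lceil b^{1/8}\rceil$, and run the block urn under {\bf (A$'$1)}. On $U_0$ we have $\gamma=\lambda^{1/\ell}-1\in(0,\delta/\ell]$. So {\bf (A2)$_p$} holds there, and the target is $\rho$.

All estimates below are uniform in $p\in U_0$. The constants $c,C>0$ do not depend on $\delta$, $h$ or $b$, and the inequalities hold for $b\ge b_0(\delta,h)$. The symbols $O$ and $o$ refer to $b\to\infty$ with $h$ fixed, except in Step 3. For $\delta$ small there is $\theta<1$, independent of $\delta$, such that
\begin{equation}\label{decay}
|\Gamma A^k|\le C\theta^k|\Gamma|\qquad\text{for every matrix $\Gamma$ with }\Gamma v=0 .
\end{equation}

\step2{The Poisson equation} Let $\Pi=I_d-\rho\one^t$ and $W_0=\Pi W$, so that $W_0v=0$. Let $\phi$ be the matrix with columns $e^{i(c)}-\rho$. Then $N_n-n\rho=\sum_{k\le n}\phi X_k$. Put
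\[
\Gamma_0=\Pi(L\one_d\one_m^t+bW),\qquad\Gamma=\Gamma_0A+\Pi F .
\]
By \eqref{exact}, $\Gamma v=0$. If $c$ is an active color with label $\xi$ and no response, then
\begin{equation}\label{powers}
\sum_{t<\ell}\phi B^te^c=\Gamma_0\xi,\qquad
\phi B^{k\ell+r}e^c=\frac1\ell\,\Gamma A^{k-1}\xi\quad(k\ge1,\ 0\le r<\ell).
\end{equation}
Within $\ell$ steps any other color leads to such colors or to passive ones, and passive colors die out. By \eqref{decay}, $\phi B^t\to0$ exponentially fast. So $\psi=\sum_{t\ge0}\phi B^t$ is well defined, and $\psi H=-\phi$.

For $c$ as in \eqref{powers} we have $\psi e^c=\Psi\xi$, with $\Psi=\Gamma_0+\sum_{k\ge0}\Gamma A^k$. Moreover $\Gamma=(b+\sqrt b)W_0A+L\Gamma'$, where $\Gamma'$ does not depend on $b$ and $\Gamma'v=0$. Hence, with $\Psi_0=\sum_{k\ge0}W_0A^k$ and for $\zeta\in\cS_m$,
\begin{equation}\label{Psi}
\Psi=b\Psi_0+O(\sqrt b),\qquad|\Gamma_0\zeta|+\sum_k|\Gamma A^k\zeta|\le Cb|\zeta-v|+O(L).
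\end{equation}

\step3{Asymptotic normality} The matrix $H$ may have eigenvalues with real part in $(\gamma/2,\gamma)$, so the usual $CLT$ for urns does not apply. The allocation, however, does not involve these eigenvalues. Let $\Delta_n=Y_n-Y_{n-1}$, with $X_n=\Delta_n=0$ once the urn is empty. On survival,
\[
N_n-n\rho=\sum_{k\le n}(\phi X_k+\psi\Delta_k)-\psi Y_n+\psi Y_0 ,
\]
and the sum is a martingale.

The rows of the matrices $\phi B^t$ span an invariant space which contains the rows of $\psi$, and on which $B$ has spectral radius less than $1$. Let the rows of $\Phi$ be a basis of this space, and write $\Phi H=H_0\Phi$. The eigenvalues of $H_0$ have negative real parts. So $\Phi y=0$, and we may choose the basis such that $z^tH_0z\le0$ for all $z$.

The increments of $Z_n=\Phi Y_n$ are bounded and have conditional mean $H_0Z_{n-1}/|Y_{n-1}|$. Thus $\E\,Z_n^tZ_n=O(n)$. Moreover $Z_n$ satisfies the linear $SA$ recursion
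\[
Z_n=\Big(I+\frac{H_0}{\gamma n}\Big)Z_{n-1}+\Delta M_n+r_n,\qquad
r_n=\Big(\frac1{|Y_{n-1}|}-\frac1{\gamma n}\Big)H_0Z_{n-1},
\]
where $\Delta M_n$ is a martingale increment. On survival $|Y_n|\sim\gamma n$, so $\sum_{k\le n}|r_k|/\sqrt n\to0$ in probability. The products $\prod_{k<j\le n}(I+H_0/(\gamma j))$ are bounded. They equal $(n/k)^{H_0/\gamma}+o(1)$ when $k/n$ stays away from $0$.

On survival the conditional law of $X_n$ tends to $y$, and $\Delta M_n-\Phi\Delta_n\to0$. Off survival the urn becomes empty. We solve the recursion and apply Theorem~\ref{A2}. This gives the $CLT$ conditionally on survival, with
\[
\Sigma=\int_0^\infty\gamma e^{-\gamma s}\,\E\big[(\phi X+\psi\Delta-\psi e^{sH}\Delta)^{\otimes2}\big]ds ,
\]
where $(X,\Delta)$ describes one draw whose color has law $y$.

Fix a Euclidean unit vector $u\in\R^d$. From now on $\phi$, $\psi$, $\Psi$, $\Psi_0$, $\Pi$ and $\Gamma_0$ are multiplied on the left by $u^t$, and rows are viewed as functions of the color. Then $(u^t\Sigma u)^{1/2}\le\sqrt{V_0}+\sqrt{V_1}$, where
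\[
V_0=\E(\phi X+\psi\Delta)^2,\qquad V_1=\int_0^\infty\gamma e^{-\gamma s}\,\E(f_s\Delta)^2ds,\qquad f_s=\psi e^{sH}.
\]

\step4{Concentration of the labels} We use the expectation $\bE$ of Proposition~\ref{Pblock}. All the variables below are bounded by a power of $b$. We may thus discard events whose probability decays faster than any power of $b$.

Since $n_i\ge L$, Hoeffding's inequality allows us to assume that $|\widehat p-p|\le b^{-1/32}$, whatever the label. Then $\widehat A=A+o(1)$, so $c\le|\widehat A\xi|\le C$, and all coordinates of the labels of the children are at least $c$. By \eqref{eigen} we may assume the same of $\xi$. Hence $n_i\ge cb$, $\bE|\widehat p-p|^4\le C/b^2$ and $\widehat A=A(\widehat p)+O(1/b)$. The scalar factor $h\eps$ cancels in $\zeta$, so
\[
|\zeta-\bar M(\xi)|\le C|\widehat p-p|+O(1/b).
\]
Apply \eqref{eigen} with $f(\xi)=|\xi-v|^4$, and use \eqref{contr}:
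\[
\lambda\,\bE|\xi-v|^4\le8\,\bE\big[|A\xi|\,|\bar M(\xi)-v|^4\big]+\frac C{b^2}\le\frac\lambda2\,\bE|\xi-v|^4+\frac C{b^2}.
\]
It follows that
\begin{equation}\label{mom}
\bE|\xi-v|^4+\bE|\zeta-v|^4\le C/b^2 .
\end{equation}
In particular $|\widehat A\xi|\to\lambda$ in $L^2$. Given the label and the responses, both $\Var\nu$ and the mean of $\nu(\nu-1)$ are at most $C\big||\widehat A\xi|-1\big|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{branch}
\bE\Big[\big||\widehat A\xi|-1\big|\,\big(b|\zeta-v|+O(L)\big)^2\Big]\le C\delta b .
\end{equation}
Finally $\widehat F\xi=\sqrt b\,|\widehat A\xi|\,W\zeta+O(L)$. So there is at most one passive child, it is present with conditional probability $O(b^{-1/2})$, and $|\zeta^\circ-\rho|\le|\zeta-v|+O(L/\sqrt b)$. Consequently
\begin{equation}\label{passive}
\bE\sum_{\text{passive children}}\big(\ell+\ell^2|\zeta^\circ-\rho|^2\big)=O(\sqrt b\,L^2)=o(b).
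\end{equation}
Up to a constant, the summand bounds the conditional second moment of $\psi$ at this child and at each of its successors.

\step5{The term $V_0$} Let $S$ be the sum of $\psi$ over the children of the block. By \eqref{Psi}, \eqref{mom} and \eqref{passive}, $\bE S^2\le Cb$. Passive colors do not contribute to $V_0$, since their evolution is deterministic. Along an active block the variables $\phi X+\psi\Delta$ are martingale increments, with sum $\Gamma_0\xi+S-\Psi\xi$. Since $1/\lambda\le\beta^{-k}\le1$ for $k<\ell$, we have $w_0\le\lambda/\ell$ and
\[
V_0\le\frac\lambda\ell\,\bE\Var(S\mid\xi).
\]
Given also the responses, $S$ has mean $\Psi\widehat A\xi+\Pi\widehat F\xi$. Its conditional variance has expectation at most $C\delta b$, by \eqref{Psi}, \eqref{branch} and \eqref{passive}. The variance of $\Pi\widehat F\xi$ given $\xi$ is $O(1)$. Expanding $A(\widehat p)$ to first order, and using \eqref{Psi} and \eqref{mom}, we get
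\[
V_0\le\lambda\sum_i\frac{p_iq_i}{\rho_i}\big(\Psi_0\,\partial_iA\,v\big)^2+C\delta .
\]
Differentiate $Mv=\mu v$, multiply by $W_0(M/\mu)^k/\mu$ and sum over $k$. Since $W_0v=0$ and $\one^t\partial_iv=0$, this gives the first of the identities
\[
\partial_i\rho=\sum_{k\ge0}W_0\Big(\frac M\mu\Big)^k\frac{\partial_iM}\mu\,v,\qquad
\Psi_0\,\partial_iA\,v=u^t\sum_{k\ge0}\lambda^{k+1}W_0\Big(\frac M\mu\Big)^k\frac{\partial_iM}\mu\,v .
\]
The second holds because $A=\lambda M/\mu$ and $\Psi_0v=0$. The series converge geometrically, so $|\Psi_0\partial_iA\,v-u^t\partial_i\rho|\le C\delta$. Hence $V_0\le u^t\Sigma_{LB}u+C\delta$.

\step6{The term $V_1$} Suppose that a ball of color $c$ is drawn and that the balls added have colors $c_1,c_2,\dots$. For every function $f$,
\[
(f\Delta)^2=(f^2)\Delta-2f(c)\,(f\Delta)+\sum_{j\ne j'}f(c_j)f(c_{j'}).
\]
Let $J(s)=\sum_cy_cf_s(c)^2$, and let $K(s)$ be the expectation of the last sum for $f=f_s$. Since $Hy=\gamma y$, we obtain $\E(f_s\Delta)^2=\gamma J(s)-J'(s)+K(s)$. Integration gives
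\[
V_1\le\gamma J(0)+\sup_s|K(s)| .
\]
At an active color, $\psi$ is the sum of $\phi$ over the rest of the schedule plus a conditional expectation of $S$. By sampling without replacement and \eqref{mom}, the first part has second moment at most $Cb$, and so has the second. Together with \eqref{passive} this gives $J(0)\le Cb$. Hence $\gamma J(0)\le C\delta$.

Only the last draw of a block contributes to $K(s)$, and the corresponding colors have mass at most $\lambda/\ell$. Given the label, the responses and their own numbers, the children are independent. Now $f_s$ is a Poisson mixture of the functions $\psi B^t=\sum_{t'\ge t}\phi B^{t'}$. By \eqref{powers} and \eqref{Psi}, its conditional mean at an active child is at most $Cb|\zeta-v|+O(L)$ in absolute value. At a passive child it is at most $\ell|\zeta^\circ-\rho|$. Using \eqref{branch} for pairs of active children, we obtain
\[
|K(s)|\le\frac\lambda\ell\big(C\delta b+O(\sqrt b\,L)\big)\le C\delta .
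\]
So $V_1\le C\delta$, and $u^t\Sigma u\le u^t\Sigma_{LB}u+C\sqrt\delta$. We conclude by choosing $\delta$ small, then $h$, then $b$.\hfill$\Box$

\appendix
\section{Basic tools}

\begin{theo}[Strong law for urns, \cite{AK}, {\cite[Theorem 3.21]{Jan}}]\label{A1}
Assume {\bf (A1)} or {\bf (A$'$1)}, and {\bf (A2)$_p$}. Then survival has positive probability, and $Y_n/n\to\gamma y$ $a.s.$ on this event.
\end{theo}

\begin{theo}[Martingale $CLT$, {\cite[Section 3.2]{HH}}]\label{A2}
Let $(\xi_{n,k})_{k\le n}$ be martingale increments for a fixed filtration $(\mathcal F_k)$, with $|\xi_{n,k}|\le C/\sqrt n$. If $\sum_k\E[\xi_{n,k}^2\mid\mathcal F_{k-1}]$ converges in probability to a finite variable $V$, then $\sum_k\xi_{n,k}$ converges stably to a centered mixed normal law with variance $V$.
\end{theo}

\begin{theo}[O'Cinneide \cite{OC1,OC2}]\label{A3}
Let a probability density be continuous and positive on $(0,\infty)$, with a rational Laplace transform whose poles are all real. Then it is a finite mixture of convolutions of exponential densities.
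\end{theo}

\noindent{\sc Comments.} Such a law is of phase type by \cite{OC1}. It has a bidiagonal representation by \cite{OC2}.

\begin{theo}[Real algebraic geometry, {\cite[Sections 2.6, 2.7, 4.4, 5.2]{BCR}}]\label{A4}\
\begin{enumerate}
\item[$(a)$] A continuous semialgebraic function on a closed semialgebraic subset of $\R^r$ is bounded in absolute value by a polynomial.
\item[$(b)$] An open semialgebraic set is a finite union of sets $\{P_1>0,\dots,P_k>0\}$, where the $P_j$ are polynomials.
\item[$(c)$] Let a polynomial $s$ be positive on a set $V$ defined by polynomial equations and by inequalities $P_1\ge0,\dots,P_k\ge0$. Then $(1+t_1)s=1+t_2$ on $V$, where $t_1,t_2$ are sums of products of squares and of the $P_j$.
\item[$(d)$] A first-order statement about ordered fields, with real parameters, which holds in $\R$ holds in every real closed extension of $\R$.
\end{enumerate}
\end{theo}

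\noindent{\sc Comments.} The usual form of $(c)$ is $ts=1+t'$. It implies $(1+t+t')s=1+t'+ts^2$.

\begin{theo}[{\cite[Theorems 4.1.3 and 4.3.7]{EP}}]\label{A5}
Let $\Bbbk\supset\R$ be an ordered field whose positive elements have roots of all orders. Assume that every polynomial $Z^n-Z^{n-1}+\sum_{k<n}c_kZ^k$ with infinitesimal $c_k$ has a root in $\Bbbk$ infinitely close to $1$. Then $\Bbbk$ is real closed.
\end{theo}

\noindent{\sc Comments.} The assumptions say that the natural valuation of $\Bbbk$ is henselian, with divisible value group and residue field $\R$.

\begin{theo}[Zariski \cite{Zar}]\label{A6}
Let $\cB$ be an integrally closed domain of finite type over a field of characteristic zero. Its completion at a maximal ideal is a domain.
\end{theo}

\end{document}
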